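\documentclass[10pt]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\rar}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\mono}{\hookrightarrow}

\newtheorem{Th}{Theorem}
\newtheorem*{lm}{Lemma}

\begin{document}

\title[A local proof of Vologodsky's theorem]
{A local proof that Vologodsky's endofunctor is not of the Fourier-Mukai type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first triangulated functor between derived categories of smooth projective varieties without a Fourier-Mukai kernel was found by Rizzardo and Van den Bergh \cite{rv}. In characteristic $p$, Vologodsky \cite{v} showed that $Li^*\circ i_*$ is another one, where $i: X\mono Y$ is the special fiber of a suitable smooth projective scheme over $\bZ_p$. His proof determines the would-be kernel by a computation in the Hochschild cohomology of $X$ and then tests it on the graph of Frobenius. In this note we replace both steps by linear algebra at one point of $X$: any kernel would lift the configuration of points and lines of $\bP^2(\bF_p)$ modulo $p^2$, and this cannot be done. The argument requires nothing of $Y$ except that $\dim X\geq 2$.
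\end{abstract}

\maketitle

For a smooth projective scheme $X$ over $\bF_p$, write $D^b(X)$ for its bounded derived category of coherent sheaves and $p_1,p_2$ for the projections $X\times X\to X$. An endofunctor of $D^b(X)$ is of the Fourier-Mukai type if, up to isomorphism, it has the form
$$\Phi_E(M)=Rp_{2*}(E\stackrel{L}{\otimes}p_1^*M),\qquad E\in D^b(X\times X).$$

\begin{Th}
Let $i: X\mono Y$ be the special fiber of a smooth projective scheme $Y$ over $\Spec\bZ_p$. If $\dim X\geq 2$, then the endofunctor $G=Li^*\circ i_*$ of $D^b(X)$ is not of the Fourier-Mukai type.
\end{Th}

Vologodsky (\cite{v}, Theorem 1) reaches this conclusion for $Y=Z\times Z$, with $Z$ smooth and projective over $\bZ_p$, assuming that the Frobenius of the special fiber $\Zb$ has no lift modulo $p^2$ and that $H^1(X,T_X)=0$. His theorem is contained in ours. Indeed, the first assumption forces $\dim\Zb\geq 1$, and hence $\dim X\geq2$, because otherwise $Z$ is finite \'etale over $\bZ_p$ and every endomorphism of $\Zb$ lifts. The Theorem also applies, for example, to $\bP^2$ and to all other flag varieties of dimension at least $2$, the case announced in the abstract of \cite{v}.

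\begin{proof}
Choose a closed point $x\in X$ on a component of dimension $r\geq 2$. Let $k$ be its residue field and $\Lambda=W(k)/p^2$. By smoothness $\widehat{\cO}_{Y,x}\simeq W(k)[[t_1,\dots,t_r]]$, so the rings
$$\tB=\Lambda[t_1,\dots,t_r]/(t_1,\dots,t_r)^3,\qquad B=\tB/p,\qquad \Lambda=\tB/(t_1,\dots,t_r)$$
are Artinian quotients of $\cO_{Y,x}$. We view finite modules over them as sheaves supported at $x$. Put
$$v_1=t_1^2,\quad v_2=t_1t_2,\quad v_3=t_2^2\quad\in B.$$
Call the $\bF_p$-linear combinations of the $v_j$ \emph{rational vectors}, and call a $k$-subspace of $B$ \emph{rational} if it is spanned by rational vectors. The maximal ideal kills the $v_j$. Thus rational subspaces are ideals, and a rational vector $v$ may be regarded as the $B$-linear map $k\to B$, $1\mapsto v$.

Suppose that $G\simeq\Phi_E$. We first deduce that the rational subspaces lift compatibly to $\tB$.

\begin{lm}
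One can attach to every rational subspace $I\subset B$ an ideal $\tI\subset\tB$ so that
\begin{enumerate}
\item reduction modulo $p$ induces an isomorphism $\tI/p\tI\simeq I$;
\item $I\subset J$ implies $\tI\subset\tJ$.
\end{enumerate}
\end{lm}

\begin{proof}
Represent $E$ by a bounded complex of vector bundles. For finite $B$-modules $M,N$ form the complexes
$$F(M)=p_{2*}(E\otimes p_1^*M),\qquad C(M,N)=\Hom^\bullet_X(F(M),N),$$
with no functor derived. Since $\Spec B\times X$ is finite over $X$ and $p_1^*M=M\otimes_{\bF_p}\cO_X$ is flat over $X$, the complex $F(M)$ represents $\Phi_E(M)$, consists of vector bundles, and is termwise exact in $M$. There are no higher Ext groups from a vector bundle to a sheaf with finite support. Hence each term of $C(M,N)$ is additive and exact in both variables and, by adjunction,
\begin{equation}\label{ext}
H^1C(M,N)\simeq\Hom(Li^*i_*M,N[1])\simeq\Ext^1_Y(M,N)
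\end{equation}
functorially in $M$ and $N$. We write the action of module maps on cochains as composition.

Let $c\in C^1(B,B)$ and $a\in C^1(k,k)$ be cocycles representing the extensions
$$0\to B\rar{p}\tB\to B\to0,\qquad 0\to k\rar{p}\Lambda\to k\to 0.$$
The monomial $v_j$ defines a morphism $\Lambda\to\tB$ of these extensions, so $cv_j-v_ja=dh_j$ for some $h_j\in C^0(k,B)$. As $(v_1,v_2,v_3):k^3\to B$ is injective, exactness provides $h\in C^0(B,B)$ with $hv_j=h_j$ for $j=1,2,3$. Replace $c$ by $c-dh$. Then $cv_j=v_ja$, and by additivity
\begin{equation}\label{strict}
cv=va\quad\text{for every rational vector }v.
\end{equation}

Let $I$ be a rational subspace and $q_I:B\to B/I$ the projection. By (\ref{strict}), $q_Icv=q_Iva=0$ for all rational $v\in I$. Since $I$ has a basis of such vectors, $q_Ic$ restricts to zero on $I$. By exactness, $q_Ic=c_Iq_I$ for a unique cocycle $c_I\in C^1(B/I,B/I)$. If $I\subset J$ and $q:B/I\to B/J$ is the projection, then
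\begin{equation}\label{comp}
qc_I=c_Jq,
\end{equation}
because composition with $q_I$ is injective and takes both sides to $q_Jc$.

By (\ref{ext}), $c_I$ defines an extension $N_I$ of $B/I$ by $B/I$ on $Y$, with $N_0=\tB$. By (\ref{comp}), for $I\subset J$ there is a morphism of extensions $N_I\to N_J$ equal to $q$ at both ends, and it is necessarily surjective. In particular, we have such a surjection $\tB\to N_I$; let $\tI$ be its kernel. The snake lemma gives an exact sequence $0\to I\rar{p}\tI\to I\to0$, which proves assertion (1). For $I\subset J$, the ideal $\tI$ kills $N_I$, hence also its quotient $N_J\simeq\tB/\tJ$. This proves assertion (2).
\end{proof}

It remains to see that no such system of ideals exists. Call $e\in\tB$ \emph{marked} if its reduction $\bar e$ is a nonzero rational vector and $e\in\widetilde{k\bar e}$. Every nonzero rational vector has a marked lift, and marked elements remain marked when multiplied by $1+p\Lambda$. Moreover,
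\begin{equation}\label{span}
\text{if $e,f,g$ are marked and $\bar g\in k\bar e+k\bar f$, then $g\in\Lambda e+\Lambda f$.}
\end{equation}
Indeed, put $I=k\bar e+k\bar f$. All three elements lie in $\tI$ by assertion (2), and $e,f$ generate $\tI$ over $\Lambda$ by assertion (1) and Nakayama's lemma.

Choose marked lifts $e_j$ of the $v_j$. They are linearly independent over $\Lambda$, since $\tB$ is $\Lambda$-free. By (\ref{span}), a marked lift of $v_1+v_3$ has the form $\alpha e_1+\beta e_3$ with $\alpha,\beta\in1+p\Lambda$. So, after rescaling $e_1$, we may assume that $e_1+e_3$ is marked. After rescaling $e_2$ we may likewise assume that $e_2-e_3$ is marked.

We show by induction that $e_1+ne_2$ is marked for every integer $n\geq0$. This holds for $n=0$. If it holds for $n$, then by (\ref{span}) a marked lift of $v_1+nv_2+v_3$ lies in
$$\bigl(\Lambda(e_1+ne_2)+\Lambda e_3\bigr)\cap\bigl(\Lambda(e_1+e_3)+\Lambda e_2\bigr)=\Lambda(e_1+ne_2+e_3),$$
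so $e_1+ne_2+e_3$ is marked. In turn, a marked lift of $v_1+(n+1)v_2$ lies in
$$\bigl(\Lambda(e_1+ne_2+e_3)+\Lambda(e_2-e_3)\bigr)\cap\bigl(\Lambda e_1+\Lambda e_2\bigr)=\Lambda\bigl(e_1+(n+1)e_2\bigr),$$
so $e_1+(n+1)e_2$ is marked.

Taking $n=p$, we find that $e_1$ and $e_1+pe_2$ are both marked lifts of $v_1$. By (\ref{span}), $e_1+pe_2\in\Lambda e_1$. Thus $p=0$ in $\Lambda=W(k)/p^2$, which is false.
\end{proof}

{\bf Acknowledgements.} The functor $G$, and the idea of using adjunction to turn a morphism $G(M)\to M[1]$ into a lift of $M$ modulo $p^2$, are due to Vologodsky \cite{v}. That the incidences of $\bP^2(\bF_p)$ force $p=0$ is classical over fields and was proved over rings by Achinger and Zdanowicz (\cite{az}, \S3); the final induction above is their argument, a form of von Staudt's construction of addition. De Clercq \cite{d} has used the same configuration, for $p=2$, to produce commuting matrices with no commuting lifts. The correction of $c$ by a coboundary is an elementary case of the standard fact that homotopy commutative diagrams over a quiver without relations can be made strict. A version of this fact is used by Canonaco and Ornaghi (\cite{co}, \S4) in their construction of different non-Fourier-Mukai functors, from $D^b(\bP^2)$ to $D^b(\bP^1)$ over any field.

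\end{document}
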